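\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of critical norm blow-up for the\\ non-radial intercritical inhomogeneous NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the inhomogeneous nonlinear Schr\"odinger (INLS) equation
\[
i\partial_tu+\Delta u+|x|^{-b}|u|^{2\sigma}u=0,\qquad x\in\R^N,
\]
with $N\ge3$, $\sigma<2/N$ and critical index $0<s_c<1$. Cardoso and Farah proved, without symmetry assumptions, that nonzero solutions in $\dot H^{s_c}\cap\dot H^1$ with non-positive energy blow up in finite time, and they obtained a logarithmic lower bound for the critical norm of blow-up solutions. We derive both theorems from one inequality, whose proof uses the virial identity for an explicit decreasing weight at two radii. The argument gives an explicit power of the logarithm. We also give short proofs of their two results on blow-up in $H^1$.
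\end{abstract}

\section{Introduction}

This note concerns the initial value problem for the inhomogeneous nonlinear Schr\"odinger (INLS) equation
\begin{equation}\label{IVP}
\begin{cases}
i\partial_tu+\Delta u+|x|^{-b}|u|^{2\sigma}u=0,\quad x\in\R^N,\ t>0,\\
u(0)=u_0.
\end{cases}
\end{equation}
The equation is invariant under the scaling $u\mapsto R^{\frac{2-b}{2\sigma}}u(Rx,R^2t)$, which preserves the norms of the spaces $\dot H^{s_c}\subset L^{\sigma_c}$, where
\[
s_c=\frac N2-\frac{2-b}{2\sigma},\qquad \sigma_c=\frac{2N\sigma}{2-b}=\frac{2N}{N-2s_c}.
\]
We work in the range of Cardoso and Farah \cite{CF21}, namely
\begin{equation}\label{range}
N\ge3,\qquad 0<b<\min\Big\{\frac N2,2\Big\},\qquad \frac{2-b}N<\sigma<\min\Big\{\frac{2-b}{N-2},\frac2N\Big\}.
\end{equation}
In particular $0<s_c<1$. The letters $c$ and $C$ denote positive constants that depend only on $N,\sigma,b$, while $C_{u_0}$ may also depend on $u_0$.

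The problem \eqref{IVP} is locally well-posed in $H^1$ \cite{GS} and in $\dot H^{s_c}\cap\dot H^1$ \cite{CFG}. In each case the local existence time depends only on the norm of the data, so this norm tends to infinity at the maximal time of existence $T^*$ whenever $T^*<\infty$. Solutions conserve the energy
\[
E=E[u(t)]=\frac12\int|\nabla u(t)|^2\,dx-\frac1{2\sigma+2}\int|x|^{-b}|u(t)|^{2\sigma+2}\,dx,
\]
and $H^1$ solutions also conserve the mass $\|u(t)\|_{L^2}^2$. We write $E_+=\max\{E,0\}$.

Our purpose is to give a simple proof of the main results of \cite{CF21}, which are Theorems \ref{thm:blowup} and \ref{thm:rate} below. The same tools shorten the other proofs of that paper, so we treat all of its results and keep their numbering.

We begin with $H^1$ solutions. Finite time blow-up was shown by Farah \cite{Farah} for data of finite variance, by Dinh \cite{Dinh} for radial data, and by Bai and Li \cite{BL} without either assumption. The next two theorems describe such solutions. Their models for the radial NLS equation are due to Merle, Rapha\"el and Szeftel \cite{MRS} and to Holmer and Roudenko \cite{HR}, respectively. Set
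\[
\beta=\frac{2-\sigma N}{b}\in(0,1).
\]

\begin{thm}\label{thm:upper}
Assume \eqref{range}. If $u_0\in H^1$ and $T^*<\infty$, then for $t$ close to $T^*$,
\[
\int_t^{T^*}(T^*-\tau)\|\nabla u(\tau)\|_{L^2}^2\,d\tau\le C_{u_0}(T^*-t)^{\frac{2\beta}{1+\beta}}.
\]
\end{thm}

\begin{thm}\label{thm:conc}
Assume \eqref{range}. There are $c_0,c_1>0$, depending only on $N,\sigma,b$, such that if $u_0\in H^1$ and $T^*<\infty$, then
\[
\liminf_{t\to T^*}\int_{|x|\le R(t)}|u(t)|^{\sigma_c}\,dx\ge c_0,
\qquad\text{where}\quad R(t)=c_1\|u_0\|_{L^2}^{\frac{2\sigma+2-\sigma N}{b}}\|\nabla u(t)\|_{L^2}^{-\beta}.
\]
\end{thm}

The main results concern data in $\dot H^{s_c}\cap\dot H^1$, whose mass may be infinite.

\begin{thm}\label{thm:blowup}
Assume \eqref{range}. If $u_0\in\dot H^{s_c}\cap\dot H^1$ is nonzero\footnote{The zero solution is global. Its exclusion is implicit in \cite{CF21}.} and $E[u_0]\le0$, then $T^*<\infty$.
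\end{thm}

\begin{thm}\label{thm:rate}
Assume \eqref{range}. Let $u_0\in\dot H^{s_c}\cap\dot H^1$ with $T^*<\infty$, and suppose that
\begin{equation}\label{gradlow}
\liminf_{t\to T^*}\,(T^*-t)^{\frac{1-s_c}2}\|\nabla u(t)\|_{L^2}>0.
\end{equation}
Then, for $t$ close to $T^*$,
\begin{equation}\label{rate}
\|u(t)\|_{L^{\sigma_c}}\ge c\,|\log(T^*-t)|^{1/\sigma_c}
\qquad\text{and}\qquad
\|u(t)\|_{\dot H^{s_c}}\ge c\,|\log(T^*-t)|^{1/2}.
\end{equation}
In particular, for each $0<\gamma<1/\sigma_c$ we have $C\|u(t)\|_{\dot H^{s_c}}\ge\|u(t)\|_{L^{\sigma_c}}\ge|\log(T^*-t)|^\gamma$ for $t$ close to $T^*$.
\end{thm}

\begin{coro}\label{cor}
Assume \eqref{range}. If $u_0\in\dot H^{s_c}\cap\dot H^1$ and $T^*<\infty$, then $\limsup_{t\to T^*}\|u(t)\|_{\dot H^{s_c}}=\infty$.
\end{coro}

The statement in \cite{CF21} is the last assertion of Theorem \ref{thm:rate} with an unspecified $\gamma>0$. The exponent $1/\sigma_c$ is the one suggested by a self-similar profile $|x|^{-\frac{2-b}{2\sigma}}$ on $\sqrt{T^*-t}<|x|<1$, although we do not prove that it is attained. We obtain the last three results as immediate consequences of the following inequality.

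\begin{thm}\label{thm:main}
Assume \eqref{range}, let $T>0$, and let $u\in C([0,T];\dot H^{s_c}\cap\dot H^1)$ solve \eqref{IVP}. Then, for $t=0$ and for $t=T$,
\begin{equation}\label{main}
\|\nabla u(t)\|_{L^2}^2\le C\big(E_++T^{-(1-s_c)}\big)
\exp\Big(C\min\big\{\|u(t)\|_{L^{\sigma_c}}^{\sigma_c},\|u(t)\|_{\dot H^{s_c}}^2\big\}\Big).
\end{equation}
\end{thm}

The proofs of Theorems \ref{thm:blowup} and \ref{thm:rate} in \cite{CF21} rest on \cite{CF20} and follow the method created by Merle and Rapha\"el \cite{MR} for the radial NLS equation. That method has since been adapted to other models \cite{CCF,Wang,ZO}, and we know of no other proof. It propagates a Morrey--Campanato semi-norm together with a space-time bound on the gradient, in a bootstrap whose parameters are powers of the critical norm. Closing the bootstrap requires a separate estimate of the initial momentum. One then locates mass at suitably chosen times, transports it back to the initial time, and selects a family of disjoint annuli.

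None of these steps is needed here. We use the local mass with weight $(1+|x|^2)^{-a/2}$, where $a$ is chosen so that the nonlinear error in the virial identity is controlled by this same local mass. The weight has its maximum at the origin, and so the local mass is \emph{convex} in time as long as it and the energy are small compared with the gradient. We integrate against a parabola in time, which produces no momentum term. The resulting bound shows that the local mass at a larger radius is almost conserved, and this keeps the first one small. A small, nonnegative, uniformly convex function exists only for a short time. Hence a solution that lives longer must carry a universal amount of mass at the scale in question, and integrating over all scales gives \eqref{main}.

Several ideas come from earlier work. Convexity arguments for blow-up go back to Glassey \cite{Glassey}, and their localization to Ogawa and Tsutsumi \cite{OT}. When the mass is finite, the total mass minus our local mass is a truncated variance of their type. The use of the decay of $|x|^{-b}$ in place of radial symmetry is taken from \cite{BL,CF21}. The principle that the logarithm counts the scales at which mass is present is due to Merle and Rapha\"el \cite{MR}.

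Section \ref{sec2} contains the virial estimate and the proofs of Theorems \ref{thm:upper} and \ref{thm:conc}. The main results are proved in Section \ref{sec3}, which depends only on Subsection \ref{sec:virial}. Besides the local theory above, we use only the standard virial identities and the inequalities of Sobolev and Hardy,
\[
\|f\|_{L^{\frac{2N}{N-2s}}}+\big\||x|^{-s}f\big\|_{L^2}\le C\|f\|_{\dot H^s},\qquad s\in\{s_c,1\}.
\]

\section{Blow-up in $H^1$}\label{sec2}

\subsection{A virial estimate with a decreasing weight}\label{sec:virial}

Define
\[
\kappa=1-\frac{\sigma(N-2)}2\in(0,1),\qquad a=\frac b\kappa,\qquad q=\frac{2\kappa}{2-\sigma N}>1.
\]
From $\sigma N+b=2+2\sigma s_c$ we get $2\kappa-b=2\sigma(1-s_c)$ and $b-2s_c\kappa=(1-s_c)(2-\sigma N)$. Both are positive, so
\begin{equation}\label{a}
2s_c<a<2.
\end{equation}
For any weight $w\ge0$, the H\"older and Sobolev inequalities give
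\begin{equation}\label{GN}
\int w^b|f|^{2\sigma+2}\,dx=\int\big(w^a|f|^2\big)^\kappa\big(|f|^{\frac{2N}{N-2}}\big)^{1-\kappa}\,dx
\le C\|\nabla f\|_{L^2}^{\sigma N}\Big(\int w^a|f|^2\,dx\Big)^\kappa.
\end{equation}
By \eqref{a} and Hardy's inequality, $\int|x|^{-a}|f|^2\,dx\le C\|f\|_{\dot H^{s_c}\cap\dot H^1}^2$. Thus all the integrals below are finite and continuous in time.

Let $u$ be a solution of \eqref{IVP} that is continuous with values in $\dot H^{s_c}\cap\dot H^1$. With $\jb x=(1+|x|^2)^{1/2}$ and $R>0$, put
\[
\phi(x)=\jb x^{-a},\qquad z_R(t)=\int\phi(x/R)\,|u(t)|^2\,dx,
\]
and
\[
P(t)=\frac1{\sigma+1}\int|x|^{-b}|u(t)|^{2\sigma+2}\,dx,\qquad K(t)=\|\nabla u(t)\|_{L^2}^2+P(t).
\]
Conservation of energy reads
\begin{equation}\label{energy}
\|\nabla u\|_{L^2}^2=\tfrac12K+E,\qquad P=\tfrac12K-E.
\end{equation}
The virial identities (see \cite[Proposition 7.2]{FG} and \cite[Section 3]{CF20}) state that\footnote{They are usually written for radial weights in $C_0^\infty$. Apply them, integrated in time, to $\chi(x/n)\phi(x)$, where $\chi\in C_0^\infty$ is radial and equals $1$ near the origin. The derivatives of order at most four of these weights are $O(\phi)$ uniformly in $n\ge1$, so dominated convergence applies as $n\to\infty$.}
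\begin{align}
Rz_R'&=2\operatorname{Im}\int(\nabla\phi)(x/R)\cdot\nabla u\,\bar u\,dx,\label{v1}\\
R^2z_R''&=4\operatorname{Re}\sum_{j,l}\int(\partial_{jl}^2\phi)(x/R)\,\partial_ju\,\partial_l\bar u\,dx
-\frac1{R^2}\int(\Delta^2\phi)(x/R)\,|u|^2\,dx\notag\\
&\quad+\frac2{\sigma+1}\int h(x/R)\,|x|^{-b}|u|^{2\sigma+2}\,dx,\label{v2}
\end{align}
where $h=-\sigma\Delta\phi-b|x|^{-2}x\cdot\nabla\phi$.

\begin{lemma}\label{lem:virial}
For every $R>0$,
\begin{equation}\label{upper}
R|z_R'|\le C\sqrt{z_RK},\qquad R^2|z_R''|\le CK,
\end{equation}
and
\begin{equation}\label{lower}
R^2z_R''\ge cK-C\big(E_++R^{-2}z_R+R^{-2/\beta}z_R^q\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\phi=-a\jb x^{-a-2}x$ and
\begin{align*}
\nabla^2\phi&=-a\jb x^{-a-2}I+a(a+2)\jb x^{-a-4}\,x\otimes x,\\
h&=a(\sigma N+b)\jb x^{-a-2}-\sigma a(a+2)|x|^2\jb x^{-a-4}.
\end{align*}
In particular $|\nabla\phi|^2\le C\phi$, and $\nabla^2\phi$ and $h$ are bounded. Also $|\Delta^2\phi|\le C\jb x^{-a-4}\le C\min\{\phi,|x|^{-2}\}$. Hence \eqref{upper} follows from \eqref{v1}, \eqref{v2} and the Cauchy--Schwarz and Hardy inequalities.

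For the lower bound, note that $\nabla^2\phi\ge-aI$, that $h(0)=2a(1+\sigma s_c)$, and that
\[
|h(x)-h(0)|\le C|x|^2\jb x^{-2}\le C|x|^b\jb x^{-b}.
\]
Therefore \eqref{v2} gives
\[
R^2z_R''\ge-4a\|\nabla u\|_{L^2}^2+4a(1+\sigma s_c)P-CR^{-2}z_R-CR^{-b}\int\jb{x/R}^{-b}|u|^{2\sigma+2}\,dx.
\]
By \eqref{energy}, the first two terms add up to $2a\sigma s_cK-4a(2+\sigma s_c)E$. By \eqref{GN} with $w=\jb{x/R}^{-1}$, and by Young's inequality (recall that $\sigma N<2$), the size of the last term is at most
\[
CR^{-b}K^{\sigma N/2}z_R^\kappa\le a\sigma s_cK+CR^{-2/\beta}z_R^q.\qedhere
\]
\end{proof}

We will integrate \eqref{lower} over an interval $J=[t_1,t_2]$ against the parabola $k(t)=(t-t_1)(t_2-t)/|J|$. For $0\le f\in C^2(J)$, integration by parts gives
\begin{equation}\label{parabola}
\int_Jkf''\,dt=f(t_1)+f(t_2)-\frac2{|J|}\int_Jf\,dt\le2\max_Jf,
\qquad\text{while}\qquad\int_Jk\,dt=\frac{|J|^2}6.
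\end{equation}

\subsection{The upper bound on the blow-up rate}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $d=T^*-t\le\min\{1,T^*/2\}$ and, as in \cite{MRS}, take $R=d^{\frac\beta{1+\beta}}\le1$. Since $z_R\le\|u_0\|_{L^2}^2$ and $\beta<1$, estimate \eqref{lower} gives $cK\le R^2z_R''+C_{u_0}R^{-2/\beta}$. Apply \eqref{parabola} on $J=[t-d,t_2]$, where $t<t_2<T^*$. For $\tau\in[t,t_2]$ we have $k(\tau)\ge(t_2-\tau)/2$, so
\[
\int_t^{t_2}(t_2-\tau)K(\tau)\,d\tau\le C_{u_0}\big(R^2+d^2R^{-2/\beta}\big)=2C_{u_0}d^{\frac{2\beta}{1+\beta}}.
\]
Now let $t_2\to T^*$.
\end{proof}

\subsection{Concentration of the $L^{\sigma_c}$ norm}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Since $\|\nabla u(t)\|_{L^2}\to\infty$, conservation of energy gives $\int|x|^{-b}|u|^{2\sigma+2}\,dx\ge\|\nabla u\|_{L^2}^2$ for $t$ close to $T^*$. The exterior region is treated as in \cite{CF21}. By \eqref{GN} with $w=1$ and conservation of mass,
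\[
\int_{|x|>R(t)}|x|^{-b}|u|^{2\sigma+2}\,dx\le CR(t)^{-b}\|\nabla u\|_{L^2}^{\sigma N}\|u_0\|_{L^2}^{2\kappa}
=Cc_1^{-b}\|\nabla u\|_{L^2}^2\le\tfrac12\|\nabla u\|_{L^2}^2
\]
if $c_1$ is large. On the ball $B=\{|x|\le R(t)\}$, the H\"older, Hardy and Sobolev inequalities then yield
\[
\tfrac12\|\nabla u\|_{L^2}^2\le\int_B|x|^{-b}|u|^{2\sigma+2}\,dx
\le\big\||x|^{-1}u\big\|_{L^2}^b\|u\|_{L^{\frac{2N}{N-2}}}^{2-b}\|u\|_{L^{\sigma_c}(B)}^{2\sigma}
\le C\|\nabla u\|_{L^2}^2\|u\|_{L^{\sigma_c}(B)}^{2\sigma}.
\]
Dividing by $\|\nabla u\|_{L^2}^2$ finishes the proof.
\end{proof}

\section{Blow-up in $\dot H^{s_c}\cap\dot H^1$}\label{sec3}

\subsection{A lower bound for the local mass}

\begin{prop}\label{prop}
There is $\varepsilon=\varepsilon(N,\sigma,b)>0$ with the following property. If $R>0$ and $u\in C([0,R^2];\dot H^{s_c}\cap\dot H^1)$ is a solution of \eqref{IVP} such that
\[
R^{2(1-s_c)}E\le\varepsilon\qquad\text{and}\qquad R^{2(1-s_c)}\|\nabla u_0\|_{L^2}^2\ge1,
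\]
then $R^{-2s_c}z_R(0)>\varepsilon$.
\end{prop}

\begin{proof}
By scaling we may take $R=1$. We will choose $\delta\in(0,1/4)$ small and $L\ge1$ large, and we set $\varepsilon=\delta/(2L^a)$. The constants $c,C$ do not depend on $\delta$ or $L$.

Suppose that $z_1(0)\le\varepsilon$. Since $z_1\le z_L\le L^az_1$, we have $z_L(0)\le\delta/2$. Let $\tau\in(0,1]$ be the largest time such that $z_L\le\delta$ on $[0,\tau]$. Then $z_1\le\delta$ on $[0,\tau]$ as well.

\smallskip\noindent
\emph{Step 1: $K>1$ on $[0,\tau]$.}
Since $K$ is continuous and $K(0)\ge1$, it suffices to rule out $K(t)=1$. At such a time $\|\nabla u\|_{L^2}\le1$, and $P=\frac12-E\ge\frac14$ by \eqref{energy}. Considering $|x|\le\sqrt\delta$ and $|x|\ge\sqrt\delta$ separately, we see that
\[
|x|^{-a}\le\delta^{1-a/2}|x|^{-2}+2\delta^{-a/2}\phi(x).
\]
By Hardy's inequality, $\int|x|^{-a}|u|^2\,dx\le C\delta^{1-a/2}$. Now \eqref{GN} with $w=|x|^{-1}$ gives $\frac14\le P\le C\delta^{\kappa(1-a/2)}$, which is false for small $\delta$ because $a<2$.

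\smallskip\noindent
\emph{Step 2: convexity at radius $1$.}
By \eqref{lower} and Step 1, for small $\delta$ we have $z_1''\ge cK-C\delta\ge cK/2$ on $[0,\tau]$. Applying \eqref{parabola} with $k(t)=t(\tau-t)/\tau$, we obtain
\begin{equation}\label{spacetime}
\frac{\tau^2}6\le\int_0^\tau kK\,dt\le C\int_0^\tau kz_1''\,dt\le C\delta.
\end{equation}
We fix $\delta$ so small that this also forces $\tau<1$. By the maximality of $\tau$, it follows that $z_L(\tau)=\delta$.

\smallskip\noindent
\emph{Step 3: almost conservation at radius $L$.}
The function $H(t)=(2t/\tau-1)k(t)$ vanishes at $0$ and $\tau$, and it satisfies $|H|\le k$ and $6k/\tau-H'=1$. We multiply this identity by $z_L'$, integrate by parts and use \eqref{upper}:
\begin{align*}
\frac\delta2\le z_L(\tau)-z_L(0)&=\frac6\tau\int_0^\tau kz_L'\,dt+\int_0^\tau Hz_L''\,dt\\
&\le\frac{C\sqrt\delta}{L\tau}\int_0^\tau k\sqrt K\,dt+\frac C{L^2}\int_0^\tau kK\,dt.
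\end{align*}
By the Cauchy--Schwarz inequality and \eqref{spacetime}, $\int_0^\tau k\sqrt K\,dt\le C\tau\sqrt\delta$. Hence $\delta/2\le C\delta/L$, which is a contradiction for large $L$.
\end{proof}

\subsection{Finite time blow-up and growth of the critical norm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\bar u(T-t)$ is also a solution, it is enough to consider $t=0$, and we may assume $u_0\ne0$. Define $\lambda,\Lambda>0$ by
\[
\lambda^{-2(1-s_c)}=\|\nabla u_0\|_{L^2}^2,\qquad\Lambda^{-2(1-s_c)}=\varepsilon^{-1}E_++T^{-(1-s_c)}.
\]
Then \eqref{main} follows from
\begin{equation}\label{log}
\log(\Lambda/\lambda)\le C\min\big\{\|u_0\|_{L^{\sigma_c}}^{\sigma_c},\|u_0\|_{\dot H^{s_c}}^2\big\},
\end{equation}
and in proving this we may assume $\lambda<\Lambda$. Proposition \ref{prop} applies to every $R\in[\lambda,\Lambda]$ and gives
\begin{equation}\label{scale2}
\varepsilon<R^{-2s_c}z_R(0)=\int\omega(|x|/R)\,|x|^{-2s_c}|u_0|^2\,dx,
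\qquad\text{where}\quad\omega(r)=r^{2s_c}(1+r^2)^{-a/2}.
\end{equation}
Since $0<2s_c<a$, the number $A=\int_0^\infty\omega(r)\,dr/r$ is finite, and
\[
\int\omega(|x|/R)\,\frac{dx}{|x|^N}=|S^{N-1}|A,\qquad\int_0^\infty\omega(|x|/R)\,\frac{dR}R=A\quad(x\ne0).
\]
Apply H\"older's inequality to \eqref{scale2}, with the measure $\omega(|x|/R)\,dx$ and the exponents $N/(2s_c)$ and $\sigma_c/2$. This gives
\begin{equation}\label{scalep}
\varepsilon^{\sigma_c/2}\le C\int\omega(|x|/R)\,|u_0|^{\sigma_c}\,dx.
\end{equation}
Integrating \eqref{scale2} and \eqref{scalep} over $[\lambda,\Lambda]$ against $dR/R$, we find
\[
\varepsilon\log\frac\Lambda\lambda\le A\int|x|^{-2s_c}|u_0|^2\,dx\le C\|u_0\|_{\dot H^{s_c}}^2
\qquad\text{and}\qquad
\varepsilon^{\sigma_c/2}\log\frac\Lambda\lambda\le C\|u_0\|_{L^{\sigma_c}}^{\sigma_c}.
\]
This proves \eqref{log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
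Here $E_+=0$. If $T^*=\infty$, take $t=0$ in \eqref{main} and let $T\to\infty$. We get $\nabla u_0=0$, and so $u_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate} and Corollary \ref{cor}]
For $T^*/2\le t<T^*$, apply \eqref{main} at the right endpoint of $[0,t]$ and take logarithms:
\[
\log\|\nabla u(t)\|_{L^2}^2\le C_{u_0}+C\min\big\{\|u(t)\|_{L^{\sigma_c}}^{\sigma_c},\|u(t)\|_{\dot H^{s_c}}^2\big\}.
\]
Under \eqref{gradlow}, the left side is at least $(1-s_c)|\log(T^*-t)|-C_{u_0}$ for $t$ close to $T^*$, and \eqref{rate} follows. Without \eqref{gradlow}, the same inequality shows that if $u$ were bounded in $\dot H^{s_c}$ near $T^*$, it would be bounded in $\dot H^{s_c}\cap\dot H^1$. By the local theory this contradicts $T^*<\infty$.
\end{proof}

\end{document}
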